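\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\low}{low}
\newcommand{\ee}{\mathrm{e}}

\title{The Optimal Number of Components in\\ Triangular Representations of Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangular decomposition describes the radical of a polynomial ideal by a list of squarefree regular chains. We determine how long this list must be in the worst case. For equations over $\mathbb Q$ of degree $d$ in a fixed number $n$ of variables, with components of codimension at most $m$, the answer has order $d^{m/2}(\log d)^{m/2-1}$. The previous upper bound was $d^m$. For arbitrary $n$, $m$ and $d$, our upper and lower bounds agree up to a factor $2^{O(m)}$. The upper bound is achieved by a deterministic algorithm whose output also has the optimal degree bound $d^m$.
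\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $F\subset k[x_1,\ldots,x_n]$ be a finite set of polynomials of degree at most $d\ge2$. We consider the problem of writing $\sqrt{(F)}$ as an intersection of ideals represented by squarefree regular chains, for a prescribed order of the variables. Two quantities measure the size of such a \emph{triangular decomposition}: the degrees of its polynomials and the number of its chains. The second one is the number of cases that any later computation has to treat separately. We bound both in terms of $n$, $d$ and the largest codimension $m\ge 2$ of a component of the variety $V=V(F)$.

Amzallag, Pogudin, Sun and Vo~\cite{APSV} analyzed the algorithm of Sz\'ant\'o~\cite{Szanto}. For $|F|\le d^m+1$ they bounded the degrees in its output and during its run by $nd^{(1/2+\epsilon)m^3}$ with $\epsilon<5$. They bounded the number of chains by $\binom nm((m+1)d^m+1)^m$. Pogudin and Sz\'ant\'o~\cite{PS} then gave a randomized algorithm for an irredundant decomposition. Its output has degree at most $(\deg V)^2$ in the free variables, its intermediate degrees are $O(d^{2n})$, and irredundancy limits the number of chains to $\deg V\le d^m$. For a single chain, Dahan and Schost~\cite{DS} had shown that the degree bound becomes linear in $\deg V$ if the leading coefficients are not normalized.

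Thus degrees are governed by the B\'ezout number $d^m$. As far as we know, $d^m$ was also the best general bound for the number of chains. We show that the correct bound is close to its square root, unless the number of variables is large. Put
\begin{equation}\label{eq:M}
q:=\min(n/m,\,d),\qquad L:=\max(1,\,\ln(d/q)),\qquad M(n,m,d):=(qd)^{m/2}L^{m/2-1}.
\end{equation}

\begin{mainresult}[Theorems~\ref{thm:degree} and~\ref{thm:upper}]
Algorithm~\ref{alg:main} is deterministic and computes an irredundant triangular decomposition of $(F)$ with at most
\[
\min\bigl(d^m,\ 3^m M(n,m,d)\bigr)
\]
chains. The total degrees are at most $d^m$ in the output and at most $2nd^{2m}$ during the computation.
\end{mainresult}

\begin{mainresult}[Theorem~\ref{thm:lower}]
There is an absolute constant $c_0>0$ with the following property. Let $n\ge m\ge2$ and $d\ge2$, and assume that $n>m$ or that $k$ is a number field. Then for some $F$ with these parameters, every triangular decomposition of $(F)$, redundant or not, has at least $c_0^m M(n,m,d)$ chains.
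\end{mainresult}

For fixed $n$, the worst case is therefore $\Theta(d^{m/2}(\log d)^{m/2-1})$ chains, whereas the bound of~\cite{APSV} has order $d^{m^2}$. Some assumption on $k$ is necessary when $n=m$ (Remark~\ref{rem:field}). We do not determine the remaining factor $2^{O(m)}$. We also make no claim about running time, or about the output of Sz\'ant\'o's original algorithm.

The new contributions are the two bounds for the number of chains. The algorithm shows that the optimal number and the optimal degrees can be had together, and it is built from known ideas. As in~\cite{PS}, we group the components by their free variables and apply the equiprojectable decomposition of~\cite{DMSWX}. We use Canny's perturbation~\cite{Canny}, remove embedded components as in~\cite{JS}, and read fibre sizes off a squarefree factorization as in~\cite{PoS}. The degree bound for the output is a total-degree variant of the one in~\cite{DS}.

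\section{Preliminaries}

We keep the notation above, set $R=k[x_1,\ldots,x_n]$, and fix the order $x_1<\dots<x_n$. The degree of a variety is the sum of the degrees of its geometric components. We write $V_s$ for the union of the components of $V$ of codimension $s$. The \emph{leader} of a polynomial $g$ is its largest variable, and $\lc(g)$ is its leading coefficient in that variable.

\begin{definition}
A sequence $\Delta=(g_1,\ldots,g_s)$ with strictly increasing leaders is a \emph{triangular set}. Put $\Rep(\Delta)=(\Delta):(\lc(g_1)\cdots\lc(g_s))^\infty$. We call $\Delta$ a \emph{squarefree regular chain}, or simply a \emph{chain}, if for every $j$, modulo every associated prime of $\Rep(g_1,\ldots,g_{j-1})$, the coefficient $\lc(g_j)$ is nonzero and $g_j$ is squarefree in its leader.

A \emph{triangular decomposition} of $(F)$ is a finite set of chains $\Delta_i$ with $\sqrt{(F)}=\bigcap_i\Rep(\Delta_i)$. It is \emph{irredundant} if each associated prime of each $\Rep(\Delta_i)$ is a minimal prime of $(F)$ and occurs for only one $i$.
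\end{definition}

\begin{lemma}\label{lem:bezout}
We have $\sum_s d^{n-s}\deg V_s\le d^n$. In particular, $\deg V\le d^m$.
\end{lemma}

\begin{proof}
Start with the collection $\{\bar k^n\}$. For each $f\in F$ in turn, replace every member $W\not\subset V(f)$ by the components of $W\cap V(f)$. By the B\'ezout inequality~\cite[Theorem~1]{Heintz}, the sum of the numbers $d^{\dim W}\deg W$ does not increase. The final collection contains all components of $V$.
\end{proof}

The \emph{leader set} of a prime $P\subset R$ consists of the $x_i$ that are algebraic over $x_1,\ldots,x_{i-1}$ modulo $P$. Its size is the codimension of $P$. Given a set $S$ of variables $z_1<\dots<z_s$, we call the other variables \emph{free}, denote them by $y$, and put $K=k(y)$. The primes for which $y$ is a transcendence basis correspond to the Galois orbits in $\bar K^s$. We call the orbit the \emph{generic fibre} of the prime, and use the same name for unions. Such a prime has leader set $S$ if and only if
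\begin{equation}\label{eq:leader}
\text{each $z_j$ is algebraic over the free variables smaller than $z_j$.}
\end{equation}

Let $\pi_j$ be the projection of $\bar K^s$ to the first $j$ coordinates. A finite set $Y\subset\bar K^s$ is \emph{equiprojectable of type} $(t_1,\ldots,t_s)$ if, for every $j$, each point of $\pi_{j-1}(Y)$ has exactly $t_j$ preimages in $\pi_j(Y)$. The following link with chains is standard; see~\cite{AV} for dimension zero.

\begin{lemma}\label{lem:chain}
Let $\Delta=(g_1,\ldots,g_s)$ be a triangular set with leaders $S$. Put $t_j=\deg_{z_j}g_j$, and let $Y_j\subset \bar K^j$ be the zero set of $g_1,\ldots,g_j$. Then $\Delta$ is a chain if and only if $g_j(p,z_j)$ has exactly $t_j$ distinct roots for all $j$ and all $p\in Y_{j-1}$. In this case $Y_s$ is equiprojectable of type $(t_1,\ldots,t_s)$, the ideal $\Rep(\Delta)$ consists of the elements of $R$ vanishing on $Y_s$, and all its associated primes have leader set $S$.
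\end{lemma}

\begin{proof}
For any triangular set, a nonzero polynomial in the free variables is not a zero divisor modulo $\Rep$~\cite[Theorem~4.4]{Hubert}. So $\Rep(g_1,\ldots,g_j)$ is the contraction of its extension to $K[z]$. Suppose that the condition on roots holds up to $j$. Then, in $K[z_1,\ldots,z_j]$, each leading coefficient is invertible modulo the preceding polynomials, and $g_1,\ldots,g_j$ generate the radical ideal of $Y_j$. Hence the associated primes of $\Rep(g_1,\ldots,g_j)$ correspond to the orbits in $Y_j$, and the two conditions on $g_{j+1}$ are equivalent. The lemma follows by induction, since at each point of $Y_s$ the equation $g_j=0$ makes $z_j$ algebraic over the smaller variables.
\end{proof}

We will encode varieties by Chow forms; see~\cite[Chapters~3 and~4]{GKZ}. Let $W$ be an affine variety of pure dimension $r$ over a field of characteristic zero. Let $U$ be a matrix of indeterminates with rows $U_0,\ldots,U_r$, and let $T=(T_0,\ldots,T_r)$. The \emph{Chow form} $C_W(U,T)$ is the squarefree equation of the closure of $\{(U,Ux):x\in W\}$. For a nonzero polynomial $E$, let
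\[
\sep E=E/\gcd(E,\partial E/\partial T_0)
\]
be the product of its distinct irreducible factors that involve $T_0$. Let $\low E$ be its lowest nonzero coefficient with respect to a variable $\varepsilon$. We use the following standard facts.

\begin{enumerate}[label=(C\arabic*),itemsep=2pt]
\item\label{C1} The irreducible factors of $C_W$ are the Chow forms of the components of $W$, and they all involve $T_0$. The form $C_W$ has degree $\deg W$ in each group $(U_i,T_i)$.
\item\label{C2} The coefficients of $C_W(U,Ux)$ with respect to $U$ have degree at most $\deg W$, and their zero set is $W$.
\item\label{C3} Differentiating $C_W(U,Ux)=0$ gives $x=-\nabla_{U_0}C_W/\partial_{T_0}C_W$ at the generic points $(U,Ux)$ with $x\in W$. Hence the union of the components of $W$ on which a polynomial $h$ vanishes has Chow form
\[
\gcd\bigl(C_W,\ (\partial_{T_0}C_W)^{\deg h}\,h(-\nabla_{U_0}C_W/\partial_{T_0}C_W)\bigr).
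\]
\item\label{C4} Let $X\subset\mathbb A^1\times\mathbb P^n$ be a variety whose fibre $X_\varepsilon$ has pure dimension $r$ for generic $\varepsilon$. Suppose that, for generic $\varepsilon$, the polynomial $E(\varepsilon,U,T)$ vanishes exactly when the linear space $Ux=Tx_0$ meets $X_\varepsilon$. Then $\sep\low E$ is the Chow form of the affine part of $\lim_{\varepsilon\to0}X_\varepsilon\subset X_0$. If all components of $X$ have dimension greater than $r$, this limit contains every $r$-dimensional component of $X_0$.
\end{enumerate}

For a finite Galois-stable set $Y\subset\bar K^s$ we write $u=U_0$ and normalize
\[
C_Y(u,T_0)=c(y)\prod_{p\in Y}(T_0-u\cdot p)
\]
so that its coefficients are coprime elements of $k[y]$.

\section{Outline of the algorithm}

In Algorithm~\ref{alg:main}, the field $k$ is assumed computable. Every variety or finite set is stored as its Chow form. Its equations are obtained from~\ref{C2}, and its components are selected or deleted using~\ref{C3}. No factorization into irreducibles is needed. The input $m$ may be replaced by any upper bound not exceeding $n$, such as $\min(n,|F|)$; this changes the bound for the intermediate degrees but not the output.

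\begin{algorithm}[H]
\caption{Triangular decomposition with few chains}\label{alg:main}
\begin{description}[itemsep=0pt]
\item[In] The set $F=\{f_1,f_2,\ldots\}$ and the number $m$.
\item[Out] An irredundant triangular decomposition of $(F)$.
\end{description}
\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item\label{st:a} For $s=1,\ldots,m$, compute $V_s$ as follows. Put $r=n-s$, homogenize each $f_i$ to a form $\tilde f_i$ of degree $d$, and take new indeterminates $v_{ji}$. Let $E$ be the resultant of
\[
\varepsilon x_j^d+\sum_i v_{ji}\tilde f_i\quad(1\le j\le s),\qquad U_ix-T_ix_0\quad(0\le i\le r).
\]
Apply $\sep$ to the gcd of the coefficients of $\low E$ with respect to $v$. Delete the components contained in one of $V_1,\ldots,V_{s-1}$.

\item\label{st:b} For every set $S$ of $s\le m$ variables, compute a set $Y_S\subset\bar K^s$ as follows. In $C_{V_s}$, replace $(U_i,T_i)$ by $(e_i+\varepsilon U_i,\,y_i)$ for $1\le i\le n-s$, where $e_i$ is the unit vector of the $i$th free variable. Apply $\sep\low$, and then set to zero the entries of $U_0$ at the free variables. In the resulting finite set, keep the points that satisfy~\eqref{eq:leader}.

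\item\label{st:c} Partition each $Y_S$. For $j=s-1,\ldots,1$, split every current part $Y$ according to the size of the fibre of $\pi_j|_Y$ through a point.

\item\label{st:d} For every final part $Y$, of type $(t_1,\ldots,t_s)$, \textbf{output} $\Delta_Y=(g_1,\ldots,g_s)$. Here $g_j$ is the coefficient of $u_j^{t_j}$ in
\[
C_{\pi_j(Y)}(u_1,\ldots,u_j,\ u_1z_1+\dots+u_jz_j),
\]
after $(u_1,\ldots,u_{j-1})$ is specialized to the first integer vector, in a fixed enumeration, for which $C_{\pi_{j-1}(Y)}$ stays squarefree in $T_0$.
\end{enumerate}
\end{algorithm}

Two operations need a comment. To test~\eqref{eq:leader} on a finite set $Y$, substitute the $j$th unit vector for $u$ and $z_j$ for $T_0$ in $C_Y$. Take the gcd of the coefficients with respect to the free variables larger than $z_j$. This retains exactly the irreducible factors without those variables. So the gcd vanishes exactly at the points of $Y$ whose $j$th coordinate satisfies~\eqref{eq:leader}.

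In Steps~\ref{st:c} and~\ref{st:d} we use the identity
\begin{equation}\label{eq:fibres}
C_Y(u_1,\ldots,u_j,0,\ldots,0,T_0)=c(y)\prod_{p\in\pi_j(Y)}(T_0-u\cdot p)^{|Y\cap\pi_j^{-1}(p)|}.
\end{equation}
Its squarefree factorization gives the Chow forms of $\pi_j(Y)$ and of its subsets with a given fibre size. The equations of these subsets then split $Y$.

\begin{proposition}\label{prop:parts}
The set $Y_S$ is the generic fibre of the union of the components of $V$ with leader set $S$. Its final parts are Galois-stable and equiprojectable. Different parts of $Y_S$ have different tuples $(t_2,\ldots,t_s)$.
\end{proposition}

\begin{proof}
In Step~\ref{st:a}, apply~\ref{C4} over $k(v)$ to the variety $X$ defined by the first $s$ forms. Its generic fibre is a complete intersection, because $x_1^d,\ldots,x_s^d$ define one. At an affine point outside $V$, the equations of $X_0$ are $s$ independent linear conditions on $v$. So the affine part of $X_0$ has dimension at most $r$ outside $V$, and every component of $V_s$ is a component of $X_0$. Its Chow form does not involve $v$, so it divides the gcd.

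Conversely, an irreducible factor of the gcd involving $T_0$ is the Chow form of an $r$-dimensional variety defined over $k$ on which $\sum_i v_{1i}f_i$ vanishes. This variety lies in $V$. It is either a component of $V_s$ or is contained in an earlier $V_i$. Thus Step~\ref{st:a} computes $V_s$.

In Step~\ref{st:b}, apply~\ref{C4} in dimension zero to the sections of the projective closure of $V_s$ by the linear spaces $(e_i+\varepsilon U_i)x=y_ix_0$, with the $y_i$ treated as parameters. The affine part of the section at $\varepsilon=0$ is finite. It is the generic fibre of those components for which $y$ is a transcendence basis. Condition~\eqref{eq:leader} now gives the first assertion.

The splittings in Step~\ref{st:c} commute with the Galois action. After the splitting by $\pi_j$, all fibres of $\pi_j$ in a part have a common size $n_j$, and later splittings never divide these fibres. So each final part is equiprojectable with $t_{j+1}\cdots t_s=n_j$. Two parts separated at stage $j$ have different values of $n_j$.
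\end{proof}

\section{Bounds for degrees}

\begin{lemma}\label{lem:chowdeg}
Let $y$ be a transcendence basis for every component of $W$, and let $Y$ be the generic fibre of $W$. Then the total degree of $C_Y$ in $(y,T_0)$ is at most $\deg W$. In particular, $|Y|\le\deg W$.
\end{lemma}

\begin{proof}
Over $k(u)$, the closure of the image of $W$ under the linear map $(y,z)\mapsto(y,u\cdot z)$ is a hypersurface of degree at most $\deg W$. All its components dominate the $y$-space. The polynomial $C_Y$ defines the same generic fibre, is squarefree, and has no factor free of $T_0$. Hence it is the reduced equation of this hypersurface.
\end{proof}

\begin{theorem}\label{thm:degree}
Algorithm~\ref{alg:main} returns an irredundant triangular decomposition of $(F)$. Every polynomial of an output chain $\Delta$ has total degree at most $\deg V(\Rep(\Delta))\le d^m$. The algorithm can be run without forming a polynomial of degree greater than $2nd^{2m}$.
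\end{theorem}

\begin{proof}
Let $Y$ be a final part, and let $W$ be the corresponding union of components of $V$. By~\eqref{eq:leader}, the points of $\pi_j(Y)$ are algebraic over the field generated by the free variables smaller than $z_j$. This field is algebraically closed in $K$, so no other free variable occurs in $C_{\pi_j(Y)}$.

Write a point of $\pi_j(Y)$ as $p=(p',p_j)$, and split $u$ and $z$ in the same way. Then $g_j$ is the coefficient of $u_j^{t_j}$ in
\[
c(y)\prod_{p\in\pi_j(Y)}\bigl(u'\cdot(z'-p')+u_j(z_j-p_j)\bigr),
\]
so $\deg_{z_j}g_j\le t_j$. For $\xi\in\pi_{j-1}(Y)$, exactly $t_j$ of the points have $p'=\xi$. Therefore
\[
g_j(\xi,z_j)=c(y)\prod_{p'\ne\xi}u'\cdot(\xi-p')\ \prod_{p'=\xi}(z_j-p_j).
\]
The first product is nonzero by the choice of $u'$. By Lemma~\ref{lem:chain}, $\Delta_Y$ is a chain representing the ideal of $W$. By Proposition~\ref{prop:parts}, each component of $V$ occurs in exactly one output chain.

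The form $C_{\pi_j(Y)}$ divides~\eqref{eq:fibres}. By Lemma~\ref{lem:chowdeg}, it has degree at most $\deg W$ in $(y,T_0)$. Replacing $T_0$ by a linear form in $z$ gives $\deg g_j\le\deg W\le d^m$.

Put $\delta=d^m$. The resultant $E$ has degree at most $sd^{s-1}+(r+1)d^s\le(n+1)\delta$. The Chow forms in Step~\ref{st:a} have degree at most $n\delta$, and those of finite sets have degree at most $2\delta$. The substitutions in~\ref{C2} and in Steps~\ref{st:b} and~\ref{st:d} at most double these degrees. Operation~\ref{C3} is applied only with $\deg h\le\delta$, so it produces degrees at most $n\delta^2$. Finally, $E$ can be interpolated from its numerical values, which are computed by linear algebra over $k$. A gcd of $A$ and $A'$ is found by solving the linear system $Aa'=A'a$ for nonzero cofactors of least degree, which at most doubles the degree.
\end{proof}

\begin{remark}
The bound $d^m$ is attained. Take the equations $z_{j+1}=z_j^d$ for $j<m$ and $z_m^d=\gamma$, where $\gamma=2$ if $k=\mathbb Q$, or $\gamma$ is a variable smaller than $z_1$. They define a prime modulo which $z_1$ has degree $d^m$ over $K$. So some chain has a first polynomial of degree at least $d^m$.
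\end{remark}

\section{Bound for the number of components}

\begin{theorem}\label{thm:upper}
The number $N$ of chains returned by Algorithm~\ref{alg:main} satisfies
\[
N\le\min\bigl(d^m,\ 3^mM(n,m,d)\bigr).
\]
\end{theorem}

\begin{proof}
Give a part $Y\subset Y_S$ the \emph{label} $(S,t_2,\ldots,t_m)$, where $t_j=1$ for $j>|S|$, and the \emph{weight} $t_2\cdots t_m\le|Y|$. The labels are distinct by Proposition~\ref{prop:parts}. The weights sum to at most $d^m$ by Lemmas~\ref{lem:bezout} and~\ref{lem:chowdeg}. Thus $N\le d^m$. If $d\le\ee q$, then $d^m\le(\ee qd)^{m/2}$, and we are done.

Otherwise $q=n/m$ and $L=\ln(d/q)>1$. Put
\[
X_0=(d/(\ee q))^{m/2},\qquad \beta=1/(L-1),\qquad H=\ee^{m/2}L^{m-2},\qquad X=X_0/\sqrt H .
\]
Then $X_0^\beta=\ee^{m/2}$ and $\zeta(1+\beta)\le1+1/\beta=L$. By Rankin's trick, the number of tuples $(t_2,\ldots,t_m)$ with product at most $X$ is at most
\[
\sum_{t_3\cdots t_m\le X_0}\frac{X}{t_3\cdots t_m}\le X\,X_0^\beta\,\zeta(1+\beta)^{m-2}\le XH.
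\]
There are at most $\sum_{s\le m}\binom ns\le(\ee q)^m$ sets $S$, and at most $d^m/X$ parts have weight greater than $X$. Hence
\[
N\le(\ee q)^mXH+d^m/X=2(\ee qd)^{m/2}\sqrt H=2\ee^{3m/4}M(n,m,d).
\]
It remains to note that $2\ee^{3m/4}\le3^m$ for $m\ge2$.
\end{proof}

\begin{remark}
There is an exponential saving over $d^n$ even for quadrics. Give a part the weight $w=d^{n-s}t_2\cdots t_s$ instead. Then $\sum w\le d^n$ by Lemma~\ref{lem:bezout}, and $\sum w^{-3}\le(\zeta(3)+d^{-3})^n$ because the labels are distinct. H\"older's inequality gives
\[
N\le(\zeta(3)d^3+1)^{n/4}\le d^{0.86n}\qquad\text{for all } d\ge2.
\]
\end{remark}

\section{Lower bound for the number of components}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following holds. Let $n\ge m\ge2$ and $d\ge2$, and assume that $n>m$ or that $k$ is a number field. Then there is a set $F\subset R$ of $m$ polynomials of degree at most $d$, with a component of codimension $m$, such that every triangular decomposition of $(F)$ has at least $c_0^mM(n,m,d)$ chains.
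\end{theorem}

We first give the idea. Each component that we count is defined by $m$ binomials. Different components have different labels, and we arrange that no chain contains two of them. A product of degree about $2^{D}$ offers a choice between $2^{D-a}$ binomials of degree about $2^a$, so it can store $D-a$ bits. We distribute the description of a label among the $m$ equations so that no storage is wasted. Each equation consults only boundedly many others, which keeps its degree independent of $m$.

\subsection{Words and their storage}

Fix an integer $Q\ge0$ and an even integer $B\ge100$ with $2^{B+Q+5}\le d$. Let $\lambda$ be the largest even integer with $\Lambda:=2^\lambda\le B/100$. We use variables $x_{j,i}$ with $1\le j\le m$ and $0\le i<2^Q$, ordered lexicographically. We call $j$ the \emph{row} and $i$ the \emph{position}.

We also need an infinite supply of \emph{constants}. If $k$ is a number field, they are the rational primes greater than $m!\,d^m$ that are unramified in $k$, and we put $k_0=k$. Otherwise we use one more variable $x_*$, smaller than all others. The constants are then $x_*-1,x_*-2,\ldots$, and $k_0=k(x_*)$.

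Assume first that $m\ge4$. Cut the rows into consecutive \emph{blocks} of four to seven rows. When discussing one block, we number its rows $1,\ldots,r$ and call rows $4,\ldots,r$ its \emph{sources}. Each block has integer \emph{parameters}
\[
\sigma\in(0,\Lambda],\qquad \alpha_4,\ldots,\alpha_r\in(10\Lambda,11\Lambda],\qquad \eta\in(0,\Lambda],\qquad \mu\in(\Lambda,2\Lambda],
\]
except that in the first block $\eta=\mu=0$ are fixed. There are $m-2$ parameters in all, each described by $\lambda$ bits. Let $\mu'$ be the value of $\mu$ in the next block, and let $\ell=r$. For the last block, put $\mu'=0$ and $\ell=r-2$ instead. Set
\[
(b,c)=(0,\sigma)\ \text{ if }Q\ge\Lambda,\qquad (b,c)=(\sigma,Q)\ \text{ if }Q<\Lambda,
\]
so that $b,c\le\Lambda$ and $c\le Q$. Define
\begin{gather*}
a_1=\eta,\qquad a_2=B+c,\qquad a_j=B/2-\alpha_j\quad(j\ge4),\\
a_3=(B-\ell\lambda)/2+\textstyle\sum_{j\ge4}\alpha_j+\mu-\mu'-\eta-c .
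\end{gather*}
The ranges of the parameters give $B/2+2\Lambda\le a_3\le B/2+46\Lambda\le B$.

Let $I(a)$ be the set of integers in $[2^a,2^{a+1})$. An element of $I(a)$ is described by $a$ bits. A \emph{word} consists of values of all parameters, a position $i_j$ in every row, and, in every block, integers
\[
t_j\in I(a_j)\quad(j\ne2,3),\qquad v\in I(a_2),\qquad \tau\in I(a_3-b),\qquad 0\le w<2^b .
\]
Put $t_2=2^bv+w$, $t_3=2\tau+1$ and $z_j=x_{j,i_j}$. The binomials of the word in this block are
\begin{equation}\label{eq:h}
h_j=z_j^{t_j}-\gamma_j\quad(j\ne2,3),\qquad h_2=z_2^{v}-\gamma_2z_3^{t_3},\qquad h_3=z_3^{2^bt_3}z_2^{w}-\gamma_3,
\end{equation}
where the constants $\gamma_j$ are chosen below. Note that $\deg h_j\le2^{a_j+2}$ in every row. The equations $h_2=h_3=0$ are equivalent to
\begin{equation}\label{eq:tri}
z_2^{t_2}=\gamma_2^{2^b}\gamma_3,\qquad z_3^{t_3}=z_2^v/\gamma_2 .
\end{equation}

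We now distribute the bits of a word so that row $j$ stores exactly $B+Q-a_j$ of them, called its \emph{content}. The \emph{pool} of a block is the string formed, in this order, by the $\eta$ bits of $t_1$, the first $\eta+c$ bits of $v$, the first $c$ bits of $i_2$, the $b$ bits of $w$, and the first $2a_3-B-b$ bits of $\tau$. Its length is
\[
2a_3-B+2\eta+2c=2\mu+\Bigl(2\sum_{j\ge4}\alpha_j-\ell\lambda-2\mu'\Bigr).
\]
\begin{itemize}[itemsep=2pt]
\item A source $j$ stores $i_j$ and $t_j$, which leaves $2\alpha_j>20\Lambda$ bits. In this space it stores $\alpha_j$. Row~4 also stores $\sigma$ and, if there is a next block, the parameters $\eta,\mu$ of that block and the first $2\mu'$ bits of its pool. The sources then have $2\sum\alpha_j-\ell\lambda-2\mu'$ bits left. These hold, in order, the pool of their own block without its first $2\mu$ bits.
\item Row 1 stores $i_1$ and the other $B-\eta$ bits of $v$.
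\item Row 2 stores the other $Q-c$ bits of $i_2$.
\item Row 3 stores $i_3$ and the other $B-a_3$ bits of $\tau$.
\end{itemize}
We say that rows 1 and 3 \emph{read} the sources of their block and row 4 of the previous block, if there is one. Row 2 reads all these rows and also rows 1 and 3. Sources read nothing.

For $m=3$ we use the same definition of a word, with one block, $r=3$ and $\ell=1$. Thus $a_3=(B-\lambda)/2-c$. Row 3 reads nothing. It stores $\sigma,i_3,\tau,w$ and the first $c$ bits of each of $v$ and $i_2$. Row 1 reads row 3 and stores $i_1$ and the rest of $v$. Row 2 reads rows 1 and 3 and stores the rest of $i_2$.

For $m=2$ there are no parameters. We take $a_1=0$, $a_2=B$, and $h_j=z_j^{t_j}-\gamma_j$ with $t_j\in I(a_j)$ in both rows. Row 1 stores $i_1$ and $t_2$. Row 2 reads row 1 and stores $i_2$.

In all cases row $j$ stores $B+Q-a_j$ bits. Reading is a strict partial order, and a row reads at most seven others. The \emph{record} of a row is its content together with the contents of the rows it reads. The construction has the following properties.

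\begin{enumerate}[label=(W\arabic*),itemsep=3pt]
\item\label{W1} \emph{There are $2^{mQ+mB/2}\Lambda^{m/2-1}$ words.} Indeed, the sum of $a_j$ over all $m$ rows is $mB/2-(m-2)\lambda/2$, and each of the $\Lambda^{m-2}$ choices of parameters gives $2^{mQ+\sum a_j}$ words.

\item\label{W2} \emph{A word is determined by its positions and its numbers $t_j$, the very first of which is $1$.} The sizes of the $t_j$ in a block determine $\eta$, $b+c$ (hence $\sigma$), the $\alpha_j$ and $a_3$. So they determine $\mu-\mu'$, and then every $\mu$. The numbers $v,w,\tau$ are recovered from $t_2$ and $t_3$.

\item\label{W3} \emph{Each $t_j$ except the very first is determined by the record of an earlier row that is not a row~$3$.} For $t_1$ use row 4 of the previous block, noting that $\eta\le2\mu$. For $t_2$ use row 1. For $t_3,\ldots,t_r$ use row 2.

\item\label{W4} \emph{The record of row $j$ determines $a_j$, and it determines $h_j$ apart from $\gamma_j$.} For $h_3$, the position $i_2$ is needed only if $b>0$, and then $c=Q$.

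\item\label{W5} \emph{Contents chosen row by row, each compatible with the rows it reads, always form a word.} This holds because every bit of a word is stored exactly once.
\end{enumerate}

We assign a different constant to every pair consisting of a row and a record of that row, and use it as $\gamma_j$.

\subsection{The system and its zeros}

Let $\kappa$ be a choice of contents for the rows read by row $j$. Let $H_j(\kappa)$ be the set of binomials of all records of row $j$ that extend $\kappa$. For a row $i$ read by $j$, the choice $\kappa$ determines the corresponding set $H_i(\kappa)$ and one member $h_i(\kappa)$ of it. Define $F=\{f_1,\ldots,f_m\}$ by
\[
f_j=\sum_\kappa\chi_\kappa\prod_{h\in H_j(\kappa)}h,\qquad
\chi_\kappa=\prod_{i\text{ read by }j}\ \prod_{h\in H_i(\kappa)\setminus\{h_i(\kappa)\}}h .
\]
Suppose that row $j$ stores $l$ parameters. Given $\kappa$, each of their $2^{l\lambda}$ values determines $a_j$ and allows $2^{B+Q-a_j-l\lambda}$ contents. So the degrees in $H_j(\kappa)$ sum to at most $2^{B+Q+2}$, and
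\[
\deg f_j\le8\cdot2^{B+Q+2}\le d.
\]

The equations have the following decoding property.
\begin{itemize}
\item[(D)] Suppose that, for every row $i$ read by $j$, the only member of $H_i(\kappa)$ vanishing at a point $\xi$ is $h_i(\kappa)$. Then $f_j(\xi)=0$ if and only if some member of $H_j(\kappa)$ vanishes at $\xi$.
\end{itemize}
Indeed, $\chi_\kappa(\xi)\ne0$. For $\kappa'\ne\kappa$, take a row $i$ at which they differ such that they agree on all rows read by $i$. Then $h_i(\kappa)$ divides $\chi_{\kappa'}$, so $\chi_{\kappa'}(\xi)=0$.

Now fix a position $i_j$ in each row, and put $z_j=x_{j,i_j}$. Let $K$ be generated over $k$ by all other variables, and let $Z\subset\bar K^m$ be the zero set of $F$. Each constant $\gamma$ has a discrete valuation $\nu_\gamma$ on $k_0$ with uniformizer $\gamma$, for which all other constants are units. Take its Gauss extension to $K$, and fix a further extension to $\bar K$.

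Suppose that a binomial with constant $\gamma$ vanishes at $\xi\in\bar K^m$, and that its variables $x_{j,i}$ are nonzero there. This gives an identity $\xi^A=\theta$, where $A\in\mathbb Z^m$ has entries of absolute value at most $d$, and $\theta$ is $\gamma$ times a Laurent monomial in the free variables $x_{j,i}$. We call it a \emph{relation} with constant $\gamma$.

\begin{lemma}\label{lem:radicals}
The exponent vectors $A$ of relations with distinct constants at a point $\xi$ are linearly independent. If $\xi$ satisfies $m$ such relations, then all their solutions in $(\bar K^*)^m$ are conjugate over $K$. In that case $\nu_\gamma(\xi_j)=0$ for every other constant $\gamma$ and every $j$.
\end{lemma}

\begin{proof}
Let the relations be $\xi^{A_i}=\theta_i$, with constants $\gamma_i$. The value $\nu_{\gamma_i}(\theta_{i'})$ is $1$ if $i=i'$ and $0$ otherwise. This gives the independence. If there are $m$ relations, the matrix $A$ with rows $A_i$ is nonsingular, and applying $\nu_\gamma$ to the relations gives the last assertion.

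Put $D=|\det A|\le m!\,d^m$. There are exactly $D$ solutions in the torus. Choose $\vartheta_i$ with $\vartheta_i^D=\theta_i$. The residue characteristic of $\nu_{\gamma_i}$ does not divide $D$, so this valuation is unramified in $K(\vartheta_1,\ldots,\vartheta_{i-1})$. Thus $X^D-\theta_i$ is an Eisenstein polynomial over that field, and $[K(\vartheta_1,\ldots,\vartheta_m):K]=D^m$.

Consider the solution $\xi^*_j=\prod_i\vartheta_i^{(DA^{-1})_{ji}}$. As $e$ runs over representatives of $\mathbb Z^m/\mathbb Z^mA$, the monomials $(\xi^*)^e=\vartheta^{DeA^{-1}}$ have distinct exponents modulo $D$. They are therefore linearly independent over $K$. So $\xi^*$ has at least $D$ conjugates, and these are all the solutions.
\end{proof}

For a word $\omega$ with the fixed positions, let $Z_\omega$ be the zero set of its $m$ binomials. By~\eqref{eq:tri}, it lies in the torus and is equiprojectable of type $(t_1(\omega),\ldots,t_m(\omega))$, with the rows now numbered globally. By Lemma~\ref{lem:radicals}, it is a single Galois orbit on which no other binomial vanishes. By~(D), $Z_\omega\subset Z$.

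There may be other zeros. Given $\xi\in Z$, apply~(D) row by row, treating each row after those it reads.

In a row with binomials of the form $x_{j,i}^t-\gamma$, Lemma~\ref{lem:radicals} shows that exactly one of them vanishes, and that its position is $i_j$. In row 3 of a block, at least one binomial vanishes, and there are two cases.
\begin{itemize}[itemsep=2pt]
\item Exactly one vanishes. We call the block \emph{regular} at $\xi$. Then (D) also applies to row 2 and gives a vanishing binomial there. By~\eqref{eq:tri}, the variables from rows 2 and 3 in these two binomials are nonzero and algebraic over $k_0$. So they are $z_2$ and $z_3$.
\item At least two vanish. We call the block \emph{singular} at $\xi$, and use two of these relations in place of those of rows 2 and 3. Their exponent vectors are independent, so both $z_2$ and $z_3$ occur in them. Then some $w$ is positive, which forces $Q<\Lambda$. Hence $b\ge1$ in every word, and both relations have an \emph{even} exponent of $z_3$.
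\end{itemize}
This procedure selects $m$ relations with distinct constants at $\xi$. The only exception is a singular point for $m=3$, where the relation of row 1 is missing.

If all blocks are regular, or if $m=2$, then $\xi$ lies in some $Z_\omega$ by~\ref{W5}. At any other point of $Z$, two binomials of one row vanish. This is a closed condition that fails on every $Z_\omega$. Hence
\begin{equation}\label{eq:isolated}
\text{the points of each $Z_\omega$ are isolated in $Z$.}
\end{equation}

The next proposition shows that adding other zeros to $Z_\omega$ cannot change its label.

\begin{proposition}\label{prop:rigid}
Let $Y\subset Z$ be Galois-stable and equiprojectable of type $(s_1,\ldots,s_m)$. If $Z_\omega\subset Y$, then $s_j=t_j(\omega)$ for $2\le j\le m$.
\end{proposition}

\begin{proof}
On $Z_\omega$ the very first coordinate equals a constant, which lies in $K$. Replace $Y$ by its fibre over this constant. This preserves the hypotheses and $s_2,\ldots,s_m$. It also supplies the missing relation when $m=3$, so every point of $Y$ now has $m$ selected relations. We claim the following.
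\begin{itemize}
\item[$(*)$] Let $\xi,\xi'\in Y$ have the same coordinate in a row $j$ that is not a row 3. If a binomial of row $j$ is selected at $\xi$, then it is also selected at $\xi'$.
\end{itemize}
Indeed, its constant $\gamma_j$ satisfies $\nu_{\gamma_j}(\xi_j)\ne0$ by~\eqref{eq:h} or~\eqref{eq:tri}. By Lemma~\ref{lem:radicals}, $\gamma_j$ is among the constants selected at $\xi'$. A constant determines its row and its record, which proves $(*)$.

\emph{Step 1: no block is singular at a point of $Y$.} Let $m\ge3$. Fix a block, use its local numbering, and take $\xi\in Z_\omega$. By~$(*)$, the points of $Y$ that agree with $\xi$ up to and including row 2 satisfy the same equation $h_2=0$. So they take at most $t_3(\omega)$ values in row 3, and $Z_\omega$ already supplies that many. Thus $s_3=t_3(\omega)$ is odd.

Suppose that the block is singular at $\xi'\in Y$. By~$(*)$, it is singular at every point of $Y$ that agrees with $\xi'$ up to and including row 2. At such a point, changing the sign of the nonzero coordinate in row 3 preserves all $m$ selected relations. By Lemma~\ref{lem:radicals} the new point is a conjugate, so it lies in $Y$. Hence $s_3$ is even, a contradiction. Therefore $Y$ is a union of sets $Z_{\omega'}$.

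\emph{Step 2: comparison of types.} Number the rows globally. We show by descending induction on $j\ge2$ that $t_j(\omega')=s_j$ whenever $Z_{\omega'}\subset Y$. Assume this for all indices greater than $j$. Suppose that points of $Z_{\omega'}\subset Y$ and $Z_{\omega''}\subset Y$ agree in their first $j-1$ coordinates. By~$(*)$ and~\ref{W3}, $t_i(\omega')=t_i(\omega'')$ for $i\le j$. The same holds for $i>j$ by the induction hypothesis. So $\omega'=\omega''$ by~\ref{W2}. Thus a fibre of $\pi_{j-1}|_Y$ that meets $Z_{\omega'}$ is contained in it, and $s_j=t_j(\omega')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $P_\omega\subset R$ be the prime with generic fibre $Z_\omega$. By~\eqref{eq:isolated}, it is a minimal prime of $(F)$, of codimension $m$. Its leader set is $\{z_1,\ldots,z_m\}$, since these variables are algebraic over $k_0$ modulo $P_\omega$.

In any triangular decomposition of $(F)$, the prime $P_\omega$ is associated with some chain $\Delta$. By Lemma~\ref{lem:chain}, $\Delta$ has leaders $z_1,\ldots,z_m$, and its zero set is a Galois-stable equiprojectable subset of $Z$ containing $Z_\omega$. By Proposition~\ref{prop:rigid}, $\Delta$ determines $t_2(\omega),\ldots,t_m(\omega)$. By~\ref{W2}, it determines $\omega$. So there are at least as many chains as words.

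It remains to choose $Q$ and $B$. Suppose that $d/q\ge2^{107}$, so that $q=n/m$. Take the largest $Q$ with $m2^Q\le n$, or with $m2^Q\le n-1$ if $x_*$ is needed. Then $q/3\le2^Q\le q$. Any remaining variables do not occur in $F$. Take the largest even $B$ with $2^{B+Q+5}\le d$. Then
\[
2^{B+Q}>d/128,\qquad B>\log_2(d/q)-7\ge\max(100,L),\qquad \Lambda>B/400 .
\]
By~\ref{W1}, the number of words is at least
\[
(qd/384)^{m/2}(L/400)^{m/2-1}\ge400^{-m}M(n,m,d).
\]

If $d/q<2^{107}$, let $f_1,\ldots,f_m$ instead be the products of $m$ disjoint sets of $\lfloor q\rfloor$ variables. The $\lfloor q\rfloor^m$ components have different leader sets, so they need different chains. Since $L\le d/q$, we have $M(n,m,d)\le d^m$. Therefore $\lfloor q\rfloor^m\ge2^{-108m}M(n,m,d)$, which completes the proof. \qed

\begin{remark}\label{rem:field}
The assumption on $k$ cannot be dropped when $n=m$. Let $k$ be algebraically closed and $n=m=2$. Split each fibre of $\pi_1$ on the finite set $V_2$ into subsets whose sizes are distinct powers of two, and collect the subsets of equal size. This gives $O(\log d)$ equiprojectable sets defined over $k$. Two more chains suffice for $V_1$, whereas $M(2,2,d)=d$.
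\end{remark}

\begin{remark}
In~\cite{Szanto,PS}, each chain may move its free variables in front of its leaders. For number fields, Theorem~\ref{thm:lower} holds under this convention too. The proof is the same, because each $P_\omega$ then has only one transcendence basis consisting of variables.
\end{remark}

\end{document}
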